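\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\V}{\mathcal V}
\newcommand{\Oh}{\mathcal O}

\title{EF1 Orientations for Four Agents in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orientation gives every indivisible good to an agent for whom it is relevant. Deligkas, Eiben, Goldsmith and Korchemna proved that EF1 orientations exist under monotone valuations. Their running-time bound is proportional to the largest range size of a valuation, which can be exponential, and they asked whether polynomial time is possible even for three agents. We give a polynomial-time algorithm for three and for four agents with arbitrary monotone valuations. For any number of agents, we replace the largest range size in their bound by the fifth largest, at the cost of a polynomial factor. We also obtain polynomial time for every constant number of agents when the agent lists of size at least four are laminar. The unrestricted problem remains open.
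\end{abstract}

\section{Introduction}

When goods cannot be split, some envy is often unavoidable. The standard remedy is \emph{envy-freeness up to one good} (EF1), which tolerates envy that disappears once a single good is deleted from the envied bundle \citep{Budish11}. For all monotone valuations, the envy-cycle elimination algorithm of \citet{Lipton04} finds an EF1 allocation in polynomial time.

That algorithm may leave a good with an agent who has no use for it. \emph{Orientations}, studied on graphs by \citet{CFKS23}, forbid this: each good has a list of agents to whom it is relevant, and it must go to one of them. \citet{DEGK25} showed that EF1 orientations exist for arbitrary lists and monotone valuations. Their algorithm takes time $\Oh(mn^3r)$ for $m$ goods and $n$ agents, where $r$ is the largest number of distinct values taken by a valuation.

The parameter $r$ can be $2^m$, and the difficulty appears already with three agents. Suppose that agent 2 shares some goods with agent 1 and others with agent 3. When agents 1 and 2 swap bundles, the goods meant for agents 2 and 3 have to be taken back. Handing them out again can cause a swap between agents 2 and 3, which undoes the earlier work. \citet{DEGK25} therefore asked whether EF1 orientations can be found in polynomial time, and singled out three agents as the first unresolved case.

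\subsection{Our contribution}

We answer the question for three and for four agents, with running times $\Oh(m^2)$ and $\Oh(m^7)$ (Corollary~\ref{cor:four}). This is a special case of a bound for all instances: an EF1 orientation can be computed in time $(m+n)^{\Oh(1)}\cdot r_5$, where $r_5$ is the \emph{fifth} largest range size (Theorem~\ref{thm:main}). Thus any four agents may have exponentially many values at no cost. The earlier algorithm can take exponentially many steps with three agents (Observation~\ref{obs:slow}), so a better analysis of it would not suffice.

Both results follow from a structural theorem (Theorem~\ref{thm:tame}), which gives two more polynomial cases. One is any constant number of agents, provided that the lists of size at least four are laminar (Corollary~\ref{cor:laminar}). The other is any number of agents with lists of size at most three, provided that each pair of agents lies in boundedly many distinct lists (Corollary~\ref{cor:rank}). We do not settle the problem for all instances.

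The main idea concerns goods that share a list of three agents. We place them on a circle and keep each agent's share an arc. When an arc is taken back, it borders the other two. Sperner's lemma lets us redistribute the whole of it in one step, so that the shares are arcs again, EF1 is preserved, and nobody loses value. Only polynomially many bundles can then change hands, and no agent receives the same one twice.

\subsection{Related Work}

The closest work is that of \citet{DEGK25}, whose two basic moves and increasing-values argument we use. They obtained polynomial time for laminar lists, identical valuations, and a constant number of relevant items or item-types per agent. They also showed that groups of items whose lists share at most one agent can be treated separately. To our knowledge, no polynomial-time algorithm was known for three agents with general monotone valuations.

Other work on orientations includes parameterized algorithms for EF and EFX \citep{KNPSV26}, and proportionality, equitability and chores \citep{SWL26}. \citet{GHHK26} give parallel EF1 algorithms for additive instances on hypergraphs of bounded rank and degree.

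Our redistribution step is related to connected EF1 allocations of a path. These exist for up to four agents by \citet{Bilo22} and for any number by \citet{Igarashi23}, both building on the Sperner approach of Simmons and \citet{Su99}. We borrow from \citet{Bilo22} the device of valuing an interval without one of its ends. We need a version in which the intervals are attached to existing bundles and no agent becomes worse off, and we prove it directly.

\section{Preliminaries}

There is a set $N$ of $n$ agents and a set $A$ of $m$ items. Agent $i$ has a monotone valuation $\V_i\colon 2^A\to\mathbb R_{\ge0}$ with $\V_i(\emptyset)=0$. Its \emph{range size} $r_i$ is the number of distinct values it takes. We write $S\setminus a$ for $S\setminus\{a\}$.

\paragraph{Relevant items.}
Item $a$ is \emph{relevant} to $i$ if $\V_i(S\setminus a)<\V_i(S)$ for some $S$. Let $A_i$ be the set of these items, so that $\V_i(S)=\V_i(S\cap A_i)$. The \emph{list} of $a$ is $N_a=\{i: a\in A_i\}$, which we assume to be nonempty. As in the algorithm of \citet{DEGK25}, the lists are part of the input. Valuations are given by oracles. An oracle call or an elementary operation on sets of items counts as one unit of time.

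\paragraph{Orientations.}
A \emph{partial orientation} $\pi$ consists of pairwise disjoint bundles $\pi_i\subseteq A_i$. It is an \emph{orientation} if the bundles cover $A$. Agent $i$ \emph{envies} $j$ if $\V_i(\pi_j)>\V_i(\pi_i)$, and these pairs $(i,j)$ are the edges of the \emph{envy graph}.

\begin{definition}[EF1]
A partial orientation $\pi$ is EF1 if, whenever $i$ envies $j$, some $a\in\pi_j$ satisfies $\V_i(\pi_j\setminus a)\le\V_i(\pi_i)$.
\end{definition}

\paragraph{Updates.}
Every change that we make has the following form, and we call it an \emph{update}.

\begin{lemma}\label{lem:update}
Let $\pi$ be a partial EF1 orientation, let $I_1,\dots,I_n$ be disjoint sets of unallocated items, and let $\sigma$ be a permutation of $N$. Put $B_j=\pi_j\cup I_j$ and $\pi'_i=B_{\sigma(i)}\cap A_i$. Suppose that for every agent $i$:
\begin{enumerate}
\item[(a)] $\V_i(\pi'_i)\ge\V_i(\pi_i)$;
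\item[(b)] whenever $I_j\cap A_i\ne\emptyset$, some $a\in I_j$ satisfies $\V_i(B_j\setminus a)\le\V_i(\pi'_i)$.
\end{enumerate}
Then $\pi'$ is a partial EF1 orientation.
\end{lemma}
\begin{proof}
For all $i$ and $j$, deleting at most one item from $B_j$ leaves a set worth at most $\V_i(\pi'_i)$ to $i$. This follows from (b) if $I_j\cap A_i\neq\emptyset$, and otherwise from (a) and the fact that $\pi$ is EF1. By monotonicity the same holds for every subset of $B_j$.
\end{proof}

The items of $B_{\sigma(i)}\setminus A_i$ become unallocated, and we say that they are \emph{released}. The algorithm of \citet{DEGK25} uses two kinds of update.
\begin{itemize}
\item \emph{Addition:} give an unallocated item $a$ to an agent of $N_a$ whom nobody in $N_a$ envies.
\item \emph{Rotation:} along a cycle of the envy graph, each agent takes the bundle she envies and releases the items irrelevant to her.
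\end{itemize}
It makes arbitrary additions and rotates whenever there is a cycle. A rotation strictly increases the value of every agent on the cycle. It also decreases the number of envy edges, since bundles only shrink, values only grow, and no agent envies the bundle she has just taken.

\section{EF1 orientations for monotone valuations}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let the valuations be monotone, with range sizes $r_1\ge r_2\ge\dots\ge r_n$, and put $r_5=1$ if $n\le4$. An EF1 orientation can be computed in time $(m+n)^{\Oh(1)}\cdot r_5$.
\end{theorem}

We prove a more general statement. For $K\subseteq N$, the \emph{trace} of an item $a$ is $N_a\cap K$. A trace is \emph{large} if it has at least four agents.

\begin{definition}
The set $K$ is \emph{$d$-tame} if the large traces are laminar (any two are disjoint or nested), and every pair of agents lies in at most $d$ distinct traces of size at least three.
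\end{definition}

\begin{theorem}\label{thm:tame}
Given a $d$-tame set $K$ and a partial EF1 orientation, an EF1 orientation in which no agent is worse off can be computed in time
\[
(m+n)^{\Oh((d+1)^2)}\cdot\Big(1+\sum_{i\notin K}r_i\Big).
\]
\end{theorem}

Every set of at most four agents is $3$-tame. Theorem~\ref{thm:main} follows by starting from empty bundles and letting $K$ consist of the $\min(n,4)$ agents with the largest ranges. If the ranges are not known, we run all $\Oh(n^4)$ choices of $K$ in parallel.

Before the proof, we show why the order of additions has to be controlled.

\begin{observation}\label{obs:slow}
With three agents, the algorithm of \citet{DEGK25} can make $2^{\Omega(m)}$ rotations.
\end{observation}
\begin{proof}
The items are two sets $X,Y$ of size $4k$ and two further items $x,y$. Split $X$ into halves and list the $k$-subsets of the halves alternately as $X_1,\dots,X_L$. Then $L=2\binom{2k}{k}$ and $X_h\cap X_{h+1}=\emptyset$. Define $Y_1,\dots,Y_L$ in the same way. With $\max\emptyset=0$, let
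\begin{gather*}
\V_1(S)=\max\{h:X_h\subseteq S\},\qquad \V_3(S)=\max\{h:Y_h\subseteq S\},\\
\V_2(S)=\max\big(\{2h:X_h\cup\{x\}\subseteq S\}\cup\{2h+1:Y_h\cup\{y\}\subseteq S\}\big).
\end{gather*}
To make $x$ relevant to agent 1, increase $\V_1$ by one on the supersets of $X\cup\{x\}$. Do likewise for $\V_3$ and $Y\cup\{y\}$.

First add $X_1$ to agent 1 and $Y_1$ to agent 3. Now suppose that $h<L$, $\pi_1=X_h$, $\pi_3=Y_h$, and $\pi_2=Y_{h-1}\cup\{y\}$ (or $\pi_2=\emptyset$ if $h=1$). Add $x$ to agent 1, and then add the items of $X_{h+1}$ to agent 2, who stays unenvied until she has the last of them. Agents 1 and 2 then swap, leaving $\pi_1=X_{h+1}$ and $\pi_2=X_h\cup\{x\}$. Doing the same with $y$, $Y_{h+1}$ and agent 3 gives the situation for $h+1$.
\end{proof}

\subsection{Extending three bundles by intervals}

In this subsection $\pi_1,\pi_2,\pi_3$ are disjoint bundles, $u_1,u_2,u_3$ are monotone set functions, and $U=(a_1,\dots,a_\ell)$ is a nonempty sequence of further items.

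Let $I=(I_1,I_2,I_3)$ be disjoint, possibly empty intervals of $U$, and write $B_j=B_j(I)=\pi_j\cup I_j$. For $I_j\neq\emptyset$, put
\[
u_i^-(B_j)=\min\{u_i(B_j\setminus a): a\text{ is the first or the last item of }I_j\}.
\]
Let $\theta_i(I)$ be the maximum of $u_i(\pi_i)$ and all values $u_i^-(B_j)$ with $I_j\ne\emptyset$. For a permutation $\sigma$ of $\{1,2,3\}$, call the pair $(I,\sigma)$ \emph{good} if $u_i(B_{\sigma(i)})\ge\theta_i(I)$ for all $i$.

We use the lemma of \citet{Sperner28} in the following form. Triangulate a triangle $z_1z_2z_3$ with no other vertices on its boundary, and label all vertices by $1,2,3$ so that $z_j$ has label $j$. Then some small triangle carries all three labels.

\begin{lemma}\label{lem:cut}
There is a good pair $(I,\sigma)$ such that $I_1,I_2,I_3$ partition $U$ in this order, and $u_i(B_{\sigma(i)})>u_i(\pi_i)$ whenever $\sigma(i)\ne i$. It can be found with $\Oh(\ell^2)$ evaluations.
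\end{lemma}
\begin{proof}
A \emph{cut} is an integer point $(x,y)$ with $0\le x\le y\le\ell$. We identify it with the partition $I$ in which $I_1=\{a_1,\dots,a_x\}$, $I_2=\{a_{x+1},\dots,a_y\}$ and $I_3=\{a_{y+1},\dots,a_\ell\}$. Agent $i$ \emph{accepts} index $j$ at $I$ if $u_i(B_j)\ge\theta_i(I)$ and, in case $j\ne i$, also $u_i(B_j)>u_i(\pi_i)$. We need a cut at which the agents can be matched to indices that they accept. Once existence is known, we can try all cuts.

Two cuts are \emph{adjacent} if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. If $I$ and $I'$ are equal or adjacent, then $I_j\setminus I'_j$ is empty or consists of one end of $I_j$. Hence
\begin{equation}\label{eq:adj}
u_i^-(B_j(I))\le u_i(B_j(I'))\qquad\text{whenever }I_j\neq\emptyset.
\end{equation}

\begin{claim}\label{cl:common}
Let $\mathcal C$ be a nonempty set of pairwise adjacent cuts. Let $E\subseteq\{1,2,3\}$ be such that $I_j=\emptyset$ for all $j\in E$ and $I\in\mathcal C$. Then every agent $i$ has an index $f(i)\in(\{1,2,3\}\setminus E)\cup\{i\}$ that she accepts at all cuts of $\mathcal C$.
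\end{claim}
\begin{proof}[Proof of the Claim]
Put $w(j)=\min_{I\in\mathcal C}u_i(B_j(I))$. Let $f(i)$ maximize $w$ over the permitted indices, breaking ties in favor of $i$. For each $I\in\mathcal C$,
\[
u_i(B_{f(i)}(I))\ge w(f(i))\ge w(i)\ge u_i(\pi_i),
\]
and the middle inequality is strict if $f(i)\ne i$. If $I_j\ne\emptyset$, then $j\notin E$, so $w(f(i))\ge w(j)\ge u_i^-(B_j(I))$ by \eqref{eq:adj}.
\end{proof}

Suppose that no cut admits a matching. By the claim, every agent accepts some index at every cut. If, at some cut, every index were accepted by at least two agents, Hall's condition would hold and there would be a matching. So we can label each cut by an index that at most one agent accepts there.

The adjacency edges triangulate the triangle of cuts, whose three sides are given by $I_1=\emptyset$, $I_2=\emptyset$ and $I_3=\emptyset$. Enclose it in a larger triangle $z_1z_2z_3$. Give $z_j$ the label $j$ and join it to every cut on the side $I_j=\emptyset$. This triangulates the larger triangle. The vertex set of each small triangle has the form $\mathcal C\cup\{z_j:j\in E\}$, with $\mathcal C$ and $E$ as in Claim~\ref{cl:common}.

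Take any small triangle and its map $f$. This map is not a bijection, since that would be a matching. So two agents have the same index $j$. Only agent $j$ may choose $j$ when $j\in E$, and therefore $j\notin E$. Moreover, no cut of $\mathcal C$ has label $j$, because two agents accept $j$ there. Every small triangle thus misses a label, contradicting Sperner's lemma.
\end{proof}

The next lemma shrinks a good pair by one item. It is needed only when $K\ne N$.

\begin{lemma}\label{lem:shrink}
Let $(I,\sigma)$ be good, with some interval nonempty. One can compute a good pair $(I',\sigma')$ such that $I'$ is obtained by deleting one end of one interval, and $u_i(B_{\sigma'(i)}(I'))\ge\theta_i(I)$ for all $i$.
\end{lemma}
\begin{proof}
If $\theta_i(I)=u_i^-(B_j)$ for some $j$ with $I_j\neq\emptyset$, let $g(i)$ be such a $j$. Otherwise let $g(i)=i$. In the latter case $I_i=\emptyset$, because a nonempty $I_i$ would give $u_i^-(B_i)\ge u_i(\pi_i)=\theta_i(I)$. In both cases $u_i(B_{g(i)})\ge\theta_i(I)$.

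Consider the map $\phi=\sigma^{-1}\circ g$, and let $Z$ be the set of agents on its cycles. We claim that some $p\in Z$ has $I_{g(p)}\ne\emptyset$. If not, every $i\in Z$ has $g(i)=i$ and $I_i=\emptyset$, so $\sigma(Z)=g(Z)=Z$. An agent $i\notin Z$ has $g(i)=i$ or $I_{g(i)}\neq\emptyset$. Hence $g(i)\notin Z$, and so $\phi(i)\notin Z$. Since iterating $\phi$ always leads into $Z$, we get $Z=\{1,2,3\}$. Then all intervals are empty, a contradiction.

Let $\sigma'$ agree with $g=\sigma\circ\phi$ on the cycle through $p$, and with $\sigma$ elsewhere. Delete from $I_{g(p)}$ an end that attains $u_p^-(B_{g(p)})$. Every agent $i$ now has value at least $\theta_i(I)$. Finally, $\theta_i(I')\le\theta_i(I)$. Indeed, if the shortened interval is nonempty, deleting its other end leaves a subset of both sets in the definition of $u_i^-(B_{g(p)})$.
\end{proof}

\subsection{The algorithm}

Fix a $d$-tame set $K$. Call its agents \emph{active} and all others \emph{passive}. For a passive agent $s$, let $\rho_s$ be the number of values of $\V_s$ below $\V_s(\pi_s)$. Let $e$ be the number of envy edges from active to passive agents. We measure progress by the lexicographically ordered triple
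\[
\Phi=\Big(\sum_{s\notin K}\rho_s,\ \sum_{s\notin K}|\pi_s|,\ -e\Big).
\]
An update that leaves the passive bundles unchanged cannot decrease $\Phi$. Every other update that we use will increase it. Detecting an increase does not require computing the $\rho_s$.

For a trace $T$, let $U_T$ be the set of unallocated items with trace $T$. When $U_T\ne\emptyset$, let $G_T$ be the envy graph induced on $\bigcup_{a\in U_T}N_a$. Its active vertices are exactly the agents of $T$.

\paragraph{Greedy steps.}
If $G_T$ has a source $i$, a \emph{greedy step for $T$} adds an item of $U_T\cap A_i$ to her bundle. Otherwise it rotates a cycle of $G_T$. If the source or the cycle involves a passive agent, then $\Phi$ increases. An active source may receive any item of $U_T$.

\paragraph{Interval steps.}
For traces of size three we also use the update given by the next lemma, which we call an \emph{interval step}.

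\begin{lemma}\label{lem:step}
Let $T=\{1,2,3\}$ be a trace, and let $U_T\neq\emptyset$ be listed in any order. In time $m^2n^{\Oh(1)}$ one can find an update of one of the following two kinds.
\begin{enumerate}
\item It increases $\Phi$.
\item It cuts $U_T$ into consecutive intervals $I_1,I_2,I_3$ and permutes the sets $\pi_j\cup I_j$ among the agents of $T$. Every agent who receives another agent's set strictly gains value.
\end{enumerate}
\end{lemma}
\begin{proof}
If there are no passive agents, this is Lemma~\ref{lem:cut} with $u_i=\V_i$. In general, we let the agents of $T$ represent the passive agents.

Suppose first that some vertices of $G_T$ cannot be reached from $T$. They are passive, and no edge of $G_T$ enters their set from outside. The set therefore contains a source of $G_T$ or a cycle, and an addition or a rotation increases $\Phi$.

Otherwise, choose a spanning forest of $G_T$ with roots $1,2,3$ and edges directed away from the roots. For $i\in T$, let $c_i$ be the minimum of $\V_i(\pi_s)$ over the children $s$ of $i$, with $c_i=\infty$ if there are none. Note that $c_i>\V_i(\pi_i)$. Call a set $B$ \emph{critical for $i$} if $\V_i(B)\ge c_i$, or if some passive agent $s$ in the tree of $i$ has $\V_s(B)>\V_s(\pi_s)$. Define
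\[
u_i(B)=\begin{cases}c_i&\text{if $B$ is critical for $i$,}\\ \V_i(B)&\text{otherwise.}\end{cases}
\]
Then $u_i$ is monotone, $u_i(\pi_i)\ge\V_i(\pi_i)$, and $u_i(B)<c_i$ exactly when $B$ is not critical for $i$. Call a good pair $(I,\sigma)$ \emph{critical} if $B_{\sigma(i)}$ is critical for $i$ for some $i\in T$.

Take the pair given by Lemma~\ref{lem:cut}. If it is critical, replace it by the output of Lemma~\ref{lem:shrink} for as long as that lemma applies and its output is critical. The final pair $(I,\sigma)$ satisfies the following.
\begin{itemize}
\item[$(*)$] For all $i,j\in T$ with $I_j\ne\emptyset$, there is $a\in I_j$ such that $B_j\setminus a$ is not critical for $i$ and $\V_i(B_j\setminus a)\le u_i(B_{\sigma(i)})$.
\end{itemize}
This is vacuous if all intervals are empty. Otherwise the final pair is not critical, or the next output of Lemma~\ref{lem:shrink} is not critical. In both cases $\theta_i(I)<c_i$ for all $i$, and $(*)$ follows because the pair is good.

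Now consider each $i\in T$. If $\V_i(B_{\sigma(i)})\ge u_i(B_{\sigma(i)})$, give $B_{\sigma(i)}$ to $i$. If not, some passive agent $s$ in the tree of $i$ strictly prefers $B_{\sigma(i)}$ to $\pi_s$. Give $B_{\sigma(i)}$ to $s$, and give every other agent on the tree path from $i$ to $s$ the bundle of the next agent on the path. Then $i$ gets value at least $c_i$, and every passive agent on the path strictly gains. Paths in different trees are disjoint, so altogether we have permuted the sets.

Each $i\in T$ ends with value at least $u_i(B_{\sigma(i)})\ge u_i(\pi_i)\ge\V_i(\pi_i)$, so condition (a) of Lemma~\ref{lem:update} holds. Condition (b) holds for the agents of $T$ by the inequality in $(*)$. It holds for a passive agent in the tree of $i$ because the set $B_j\setminus a$ in $(*)$ is not critical for $i$. No item of $U_T$ is relevant to any other agent. So this is an update.

If the pair from Lemma~\ref{lem:cut} was not critical, the update is of the second kind. Otherwise the final pair is critical. Then either a passive agent strictly gains, or the passive bundles are unchanged and some $i\in T$ reaches value $c_i$ and stops envying one of her children. In both cases $\Phi$ increases.
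\end{proof}

Algorithm~\ref{alg:main} combines the two kinds of step. The \emph{chunk} of $T$ in a set of items is the subset of those with trace $T$.

\begin{algorithm}[ht]
\caption{EF1 orientations for a tame set $K$}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE Valuations, lists, a $d$-tame set $K$, a partial EF1 orientation $\pi$
\ENSURE An EF1 orientation
\FOR{each trace $T$, in order of non-increasing size}
\STATE Make greedy steps for $T$ until $U_T=\emptyset$.
\STATE If $|T|=2$, place the active agents' chunks of $T$ consecutively on a line.
\STATE If $|T|=3$, place them consecutively on a circle.
\ENDFOR
\WHILE{some trace $T$ has $U_T\neq\emptyset$}
\STATE Make an interval step for $T$ if $|T|=3$, and a greedy step otherwise. For $|T|\in\{2,3\}$, choose the items as described in Section~\ref{sec:proof}.
\ENDWHILE
\RETURN $\pi$
\end{algorithmic}
Whenever a step increases $\Phi$, restart from line 1 with the current $\pi$.
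\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:tame}}\label{sec:proof}

Every step is an update. Hence $\pi$ remains a partial EF1 orientation, no value ever decreases, and the output is correct. It remains to bound the time.

A \emph{round} is the part of the execution between two restarts. There are at most $(1+\sum_{s\notin K}r_s)(m+1)(n^2+1)$ rounds, since this bounds the number of values of $\Phi$. Fix a round, and disregard its last step if that step increases $\Phi$. All remaining steps leave the passive bundles unchanged.

\paragraph{The first loop.}
While $T$ is processed in line 2, bundles move only among agents of $T$, so no item with trace $T$ is released. There are thus at most $m$ additions for $T$, with at most $n^2$ rotations in a row. As there are at most $m$ traces, the first loop takes polynomial time.

\paragraph{The shape of the chunks.}
Once the line or circle of a trace $T$ has been fixed, we maintain the following for the active agents' chunks of $T$.
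\begin{itemize}
\item If $|T|=2$, one chunk is a prefix of the line and the other is a suffix. Either may be empty.
\item If $|T|=3$, the circle can be partitioned into three possibly empty arcs so that every nonempty chunk is one of them.
\end{itemize}
Both conditions hold initially. When a bundle passes to an active agent $i$, its chunk of $T$ is kept whole if $i\in T$ and is released whole otherwise. So only the allocation of new items with trace $T$ needs attention.

For $|T|=2$, an active source receives the first unallocated item of the line if she holds the prefix, and the last one if she holds the suffix. This preserves the condition.

For $|T|=3$ and $U_T\ne\emptyset$, at most two chunks are nonempty and $U_T$ is an arc. List $U_T$ along the circle, starting anywhere if it is the whole circle. Name the agents of $T$ so that
\begin{itemize}
\item the chunk of agent 2 is empty;
\item the chunk of agent 1 is empty or ends just before $U_T$;
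\item the chunk of agent 3 is empty or starts just after $U_T$.
\end{itemize}
Apply Lemma~\ref{lem:step} with this order and these names. The chunks of $T$ in the three sets $\pi_j\cup I_j$ are again arcs that partition the circle.

In particular, for $|T|\in\{2,3\}$, at most $(m+1)^2$ sets can occur as chunks of $T$.

\paragraph{Counting transfers.}
A \emph{transfer from $j$ to $i$} occurs when, in the second loop, agent $i$ receives the possibly extended bundle $B$ of an agent $j\ne i$. Each transfer strictly increases the value of $i$. Hence the sets $B\cap A_i$ that she obtains by transfers are all different. The trace of every item in such a set contains both $i$ and $j$.

The \emph{level} of the transfer is the number of large traces that contain both $i$ and $j$, which is at most $d$. The \emph{depth} of a large trace is the number of large traces containing it, itself included. Let $D_k$ be the number of transfers of level at most $k$, with $D_{-1}=0$. The \emph{$k$-part} of a bundle consists of its items whose trace is large and has depth at most $k$.

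\begin{claim}\label{cl:count}
For $0\le k\le d$, we have $D_k\le n^2(m+n)(m+1)^{2d+2}\,(D_{k-1}+1)$.
\end{claim}
\begin{proof}[Proof of the Claim]
Suppose that a transfer from $j$ to $i$ releases an item with a large trace $T$. Then $j\in T$ and $i\notin T$. By laminarity, every large trace containing both $i$ and $j$ strictly contains $T$. So the level of the transfer is smaller than the depth of $T$.

It follows that at most $D_{k-1}$ steps release an item of a $k$-part. There are at most $n$ different $k$-parts at the start, and each of these steps creates at most $n$ new ones. Any other step can create a new $k$-part only by adding one item to it, which happens at most $m$ times between releases. So at most $(m+n)(D_{k-1}+1)$ sets occur as $k$-parts of active agents' bundles.

Now take a transfer of level at most $k$ from $j$ to $i$. Each large trace containing $i$ and $j$ has depth at most $k$, since its large supersets contain $i$ and $j$ too. Hence $B\cap A_i$ is determined by the $k$-part of $B$, its chunk of $\{i,j\}$, and its chunks of the at most $d$ traces of size three that contain $i$ and $j$. These chunks have at most $(m+1)^{2d+2}$ combinations. Summing over the pairs $(i,j)$ proves the claim.
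\end{proof}

By Claim~\ref{cl:count}, a round has $D_d=(m+n)^{\Oh((d+1)^2)}$ transfers. A step of the second loop without a transfer allocates at least one item and releases none, so at most $m$ such steps occur in a row. Each step takes polynomial time. Multiplying by the number of rounds proves Theorem~\ref{thm:tame}. \qed

\subsection{Polynomial-time cases}

Throughout this subsection we take $K=N$, so traces are lists and there is a single round.

\begin{corollary}\label{cor:four}
For monotone valuations, an EF1 orientation can be computed in time $\Oh(m^2)$ for three agents and in time $\Oh(m^7)$ for four agents.
\end{corollary}
\begin{proof}
The first loop takes time $\Oh(m)$. The items with list $N$ are allocated there and are never released, so afterwards they form $n$ fixed chunks.

With three agents, no interval step is made. A bundle obtained by a transfer is determined by the two agents involved, one fixed chunk, and one prefix or suffix. So there are $\Oh(m)$ transfers, with $\Oh(m)$ additions in between.

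With four agents, such a bundle depends in addition on two arcs, so there are $\Oh(m^5)$ transfers. An interval step empties $U_T$, and only a transfer can refill it. Between transfers there are therefore $\Oh(m)$ additions and at most four interval steps, which take time $\Oh(m^2)$ in total.
\end{proof}

The next two statements follow directly from Theorem~\ref{thm:tame}. For the first, note that $d\le 2^n$.

\begin{corollary}\label{cor:laminar}
For any constant number of agents with monotone valuations, an EF1 orientation can be computed in polynomial time if the lists of size at least four are laminar. The smaller lists may be arbitrary.
\end{corollary}

\begin{corollary}\label{cor:rank}
Fix $d$. For any number of agents with monotone valuations, an EF1 orientation can be computed in polynomial time if every list has size at most three or equals $N$, and each pair of agents lies in at most $d$ distinct lists of size three. Any number of items may share a list.
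\end{corollary}

\section{Discussion and Open Problems}

We have shown that EF1 orientations can be computed in polynomial time for up to four agents, and that in general the four largest ranges can be dropped from the running time. This falls short of a polynomial-time algorithm for all monotone instances, and we have no hardness result for the problem either.

The first case left open is five agents with two different lists of size four. Our method stops there for a concrete reason. Among three arcs of a circle, any two are adjacent. Among four, a released arc may have to join the opposite one, and repeated merges of this kind can produce exponentially many different chunks. Is there a polynomial-time algorithm for every constant number of agents? Can the bound $d$ be removed from Corollary~\ref{cor:rank}?

Finally, both our algorithm and that of \citet{DEGK25} solve a stronger problem: they complete any given partial EF1 orientation without making an agent worse off. A superpolynomial lower bound for this problem would show that a general polynomial-time algorithm has to start from a carefully chosen allocation or allow values to decrease.

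\end{document}
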